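\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Testing the Generalized Einstein-Cartan-Kibble-Sciama Spacetime using the Exact Deflection Angle and Nested Shadows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine how the exact deflection angle $\alpha$ of light depends on the parameter $\gamma$ of the static solution of generalized Einstein-Cartan-Kibble-Sciama (ECKS) gravity, which has mass $m$ and charge parameter $q$. The leading weak-field terms of $\alpha$ are known to grow with $\gamma$. We first find a radial coordinate in which $\gamma$ enters only through a shift. Then, for $|q|\le m$, we prove that $\partial\alpha/\partial\gamma>2m/b$ and $\partial^2\alpha/\partial\gamma^2>0$ at every impact parameter $b$ outside the shadow, in vacuum and in a homogeneous plasma at every propagating frequency. Neither the constant $2$ nor the bound $|q|\le m$ can be improved. All higher $\gamma$-derivatives are positive in vacuum, and in any such plasma if $|q|\le0.98m$. In vacuum we also obtain every weak-field coefficient in closed form and show that the series converges precisely outside the shadow. Next, we construct a rotating extension, with a torsion that makes it an exact vacuum solution for generic couplings. Its shadows are convex and expand strictly with $\gamma$ in every direction, for all subextremal spins and all inclinations.
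\end{abstract}

\maketitle

\section{Introduction}

General relativity has been confirmed by observations of light ranging from the eclipse of 1919 to the image of M87* \cite{obs}. Its connection is symmetric by assumption. Dropping this assumption introduces torsion and leads to the ECKS theory \cite{KS}, in which torsion is tied algebraically to spin and is absent in vacuum. Shabani and Ziaie \cite{SZ} coupled the curvature scalar to a torsion scalar, so that torsion can survive outside matter. In this generalized theory, Chen, Zhang and Jing \cite{CZJ} found a static solution with three constants $m$, $q$ and $\gamma$, which is the Reissner-Nordstr\"om metric for $\gamma=1$. The same metric had been obtained by Shaikh and Kar in scalar-tensor gravity \cite{SK1}, and its $q=0$ case appears in Refs.~\cite{DKMV}.

Lensing by this metric has been studied several times. Shaikh and Kar computed the weak deflection angle to second order and the strong deflection limit \cite{SK2}. Chen et al.\ did so in the ECKS parameters, and found numerically that the photon sphere grows with $\gamma$ \cite{CZJ}. Li, He and Zhou treated massive particles to second order \cite{LHZ}. \"Ovg\"un and Sakall{\i} \cite{OS} applied the Gauss-Bonnet method of Gibbons and Werner \cite{GW}, in vacuum and in the plasma version of Crisnejo and Gallo \cite{CG}. Their main conclusion was that the weak deflection angle increases with $\gamma$.

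There are also general expansions. K\"alin and Porto, and Bjerrum-Bohr et al., expressed every weak-field coefficient through powers of the momentum in isotropic coordinates \cite{PM}. Recently, Li, Li and Jia gave a perturbative scheme for any static spherical metric in a homogeneous plasma, with explicit terms through fourth order \cite{LLJ}. Pantig and \"Ovg\"un derived the Schwarzschild series to all orders by Lagrange inversion \cite{PO}. These works do not decide whether the exact ECKS angle increases with $\gamma$. Its plasma series contains terms of both signs, and we shall see that the monotonicity can in fact fail.

The second observable is the shadow \cite{shadow}. \"Ovg\"un and Sakall{\i} produced a rotating metric by the algorithm of Azreg-A\"inou \cite{AA} and plotted shadows for several values of $\gamma$, without solving the field equations \cite{OS}. Junior et al.\ gave the shadow edge for general metrics obtained by this algorithm \cite{JCCH}, and Kar, Jana and Kar applied the algorithm to a wormhole with zero Ricci scalar \cite{KJK}.

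Our aim is to replace the weak-field statement of Ref.~\cite{OS} by exact ones. The main result is that, for $|q|\le m$,
\begin{equation}
\frac{\partial\alpha}{\partial\gamma}>\frac{2m}{b},\qquad \frac{\partial^2\alpha}{\partial\gamma^2}>0
\end{equation}
for every scattered ray, however many times it circles the lens, and at every frequency above the plasma cutoff. Thus the leading-order slope is a strict lower bound everywhere. As in Refs.~\cite{CZJ,OS}, light propagation is governed by the metric and has no direct coupling to torsion.

In Sec.~II we recall the solution and isolate its dependence on $\gamma$. Section III gives the exact vacuum deflection and its series. The main result is proved in Sec.~IV, where the plasma is included. The rotating solution and its shadow are the subjects of Secs.~V and VI, and we conclude in Sec.~VII.

\section{Static solution of the generalized ECKS gravity}

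In geometric units the action is \cite{SZ,CZJ}
\begin{equation}
\mathcal S=-\frac1{16\pi}\int d^4x\sqrt{-g}\;\tilde R\,(1+\mathcal T),\label{action}
\end{equation}
where $\tilde R$ is the curvature scalar of the full connection and $\mathcal T$ is quadratic in the torsion $Q_{\lambda\mu\nu}=-Q_{\lambda\nu\mu}$. We need these scalars only for trace-free torsion:
\begin{equation}
\tilde R=R+\tfrac14\mathcal Q_1+\tfrac12\mathcal Q_2,\quad
\mathcal T=\beta_1\mathcal Q_1+\beta_2\mathcal Q_2,\quad
\mathcal Q_1=Q_{\lambda\mu\nu}Q^{\lambda\mu\nu},\quad
\mathcal Q_2=Q_{\lambda\mu\nu}Q^{\mu\lambda\nu}.\label{scalars}
\end{equation}
Here $R$ is the Riemannian curvature scalar and $\beta_1,\beta_2$ are couplings.

The static solution of Ref.~\cite{CZJ} is
\begin{align}
ds^2&=-w^2dt^2+\frac{dr^2}{g(r)}+r^2d\Omega^2,\qquad g(r)=1-\frac{2\gamma m}{r}+\frac{q^2}{r^2},\label{metric}\\
w&=\frac{(\gamma-1)m(\gamma mr-q^2)+(\gamma m^2-q^2)\sqrt{r^2-2\gamma mr+q^2}}{D\,r},\qquad D=\gamma^2m^2-q^2.\label{lapse}
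\end{align}
(The two metric functions are interchanged in Eq.~(4) of Ref.~\cite{OS}, but the later formulas there use the present assignment.) The Keplerian mass is $m$ and the ADM mass is $\gamma m$. Unless stated otherwise we assume
\begin{equation}
m>0,\qquad |q|\le m,\qquad \gamma>0,
\end{equation}
and we vary $\gamma$ at fixed $m$ and $q$.

Following Ref.~\cite{SK1}, we introduce the isotropic radius $\rho$ by $r=\rho+\gamma m+D/(4\rho)$. The square root in Eq.~(\ref{lapse}) becomes $\rho-D/(4\rho)$. Hence $dr/\sqrt g=r\,d\rho/\rho$ and
\begin{equation}
rw=\rho+(\gamma-1)m+\frac{\gamma^2m^2-2\gamma m^2+q^2}{4\rho}.
\end{equation}
The key step is to shift this radius. With
\begin{equation}
c=\frac{\gamma m}{2},\qquad e=\frac{|q|}{2},\qquad y=\rho+c,
\end{equation}
the metric takes the form
\begin{equation}
ds^2=-w^2dt^2+r^2\left[\frac{dy^2}{(y-c)^2}+d\Omega^2\right],\qquad
r=\frac{y^2-e^2}{y-c},\qquad w=\frac{y^2-my+e^2}{y^2-e^2}.\label{shift}
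\end{equation}
The lapse no longer contains $\gamma$, which appears only in the combination $y-c$. Equation (\ref{shift}) also covers $D=0$.

Put $\delta=\sqrt{m^2-q^2}$ and $y_\pm=(m\pm\delta)/2$, so that $y_+y_-=e^2$ and $0\le y_-\le e\le y_+$. Then
\begin{equation}
W\equiv\frac1w=1+\frac{y_+}{y-y_+}+\frac{y_-}{y-y_-}.\label{W}
\end{equation}
We work on $y>y_*\equiv\max(c,y_+)$, where $w$ is strictly increasing and $0<w<1$.

Note that for $D>0$ one has $w=(\gamma-1)m/\sqrt D$ at the outer zero $r_H$ of $g$. Thus $r_H$ is a horizon only for $\gamma=1$. For $\gamma>1$ it is a throat, through which Eq.~(\ref{shift}) continues analytically. For $\gamma<1$ the lapse vanishes first, at a naked singularity \cite{SK1}.

\section{Exact deflection angle of photons in vacuum}

The equatorial optical metric of Eq.~(\ref{shift}) is
\begin{equation}
d\sigma^2=h^2\left(\frac{d\rho^2}{\rho^2}+d\varphi^2\right),\qquad h=\frac{S(y)}{y-c},\qquad S(y)=y^2G(z),\qquad z=\frac1y.\label{optical}
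\end{equation}
In vacuum $h=r/w$, so $G$ equals
\begin{equation}
G_0(z)=\frac{(1-e^2z^2)^2}{1-mz+e^2z^2}
=1+mz+(m^2-3e^2)z^2+\delta\sum_{k\ge3}\left(y_+^{k-1}-y_-^{k-1}\right)z^k.\label{G0}
\end{equation}
The expansion follows on multiplying $W=1+\sum_{k\ge1}(y_+^k+y_-^k)z^k$ by $1-e^2z^2$. All its coefficients are nonnegative.

Up to Eq.~(\ref{coef}) we use only two properties of $G$, which will also hold in a plasma:
\begin{itemize}
\item[(a)] $G(0)=1$, $G$ is independent of $\gamma$, and $G^2$ is a nonconstant power series with nonnegative coefficients, convergent for $0\le z<1/y_+$.
\item[(b)] As $z\to1/y_+$, the function $\chi=zG'/G$ tends to $+\infty$ if $|q|<m$ and to $1$ if $|q|=m$.
\end{itemize}
For $G_0$, property (b) holds because $G_0$ has a pole at $1/y_+$ if $|q|<m$, and equals $(1+ez)^2$ if $|q|=m$.

First, we locate the photon sphere. Write $G^2=\sum g_kz^k$. Then $2\chi$ and $2z\chi'$ are the mean and the variance of $k$ with weights $g_kz^k$. So $\chi>0$ and $\chi'>0$ for $z>0$. From Eq.~(\ref{optical}),
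\begin{equation}
\frac{d\ln h}{d\ln\rho}=H(z)-1,\qquad H=(1-cz)(2-\chi).
\end{equation}
We have $H(0)=2$ and $H'<0$ wherever $H>0$. Once $H\le0$, it stays so. Moreover, $H<1$ near $z=1/y_*$. This follows from (b) and $c>0$ when $c<y_+$, and from $H\le2(1-cz)$ when $c\ge y_+$.

Hence $h$ has exactly one critical point $y_c=1/z_c$, a nondegenerate minimum. Its value $b_c$ is the critical impact parameter, and a ray returns to infinity precisely when $b>b_c$. Since $\partial_yh=0$ at $y_c$,
\begin{equation}
\frac{db_c}{d\gamma}=\frac{m\,b_c}{2(y_c-c)}>0.\label{bc}
\end{equation}
The ratio $h/r$ decreases with $y$, so $dr/dy>0$ for $y\ge y_c$. Scattered rays therefore stay outside any throat.

Next, on $y>y_c$ we regard
\begin{equation}
J\equiv\frac{d\ln\rho}{d\ln h}=\frac1{H-1}=\frac{h}{S'(y)-h}\label{J}
\end{equation}
as a function of $u=1/h$ and $c$. The relation $u=z(1-cz)/G(z)$ has $du/dz=(H-1)/G>0$ for $0\le z<z_c$. So $J$ is jointly analytic in $(u,c)$ for $0\le u<1/b_c$. It equals $1$ at $u=0$, has $\partial_uJ>0$, and diverges like $(h-b_c)^{-1/2}$ at the photon sphere.

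Let $\vartheta$ be the angle between the ray and the radial direction. Clairaut's relation is $h\sin\vartheta=b$. Together with $|d\varphi|=\tan\vartheta\,|d\ln\rho|$, it gives $|d\varphi|=J\,|d\vartheta|$. On each half of the ray $\vartheta$ runs between $0$ and $\pi/2$, so
\begin{equation}
\alpha=2\int_0^{\pi/2}\left[J\Big(\frac{\sin\vartheta}{b},c\Big)-1\right]d\vartheta.\label{alpha}
\end{equation}
This is the Gauss-Bonnet integral $-\iint\mathcal K\,dA$ of Ref.~\cite{GW} with the true ray as boundary. Indeed, $\mathcal K\,dA=-\partial_x^2\ln h\,dx\,d\varphi$ with $x=\ln\rho$, and the radial integration leaves $\int(1-1/J)\,d\varphi$.

For $b>b_c$ the integrand in Eq.~(\ref{alpha}) is analytic on a compact interval, so we may differentiate under the integral. In particular $\partial\alpha/\partial b<0$. Also $\alpha\to0$ as $b\to\infty$, and $\alpha$ diverges logarithmically as $b\to b_c$.

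We now expand $J=\sum_{n\ge0}A_nu^n$. Since $\rho=(1-cz)/z$, we have $J\,du/u=dz/[z(1-cz)]$. Changing variables in Cauchy's formula, as in the standard inversion argument \cite{PM,PO}, gives
\begin{equation}
A_n=[z^n]\frac{G(z)^n}{(1-cz)^{n+1}}=\sum_{j=0}^n\binom{n+j}{j}\Big(\frac{\gamma m}{2}\Big)^jG_{n,n-j},\qquad G_{n,l}=[z^l]\,G^n.\label{coef}
\end{equation}
In vacuum the generating function of the Gegenbauer polynomials $C^{(n)}_k$ yields, for $n\ge1$,
\begin{equation}
G_{n,l}=\Big(\frac{|q|}{2}\Big)^l\sum_{0\le i\le l/2}(-1)^i\binom{2n}{i}C^{(n)}_{l-2i}\Big(\frac m{|q|}\Big),\label{gegen}
\end{equation}
with the limit $\binom{n+l-1}{l}m^l$ at $q=0$. By Eq.~(\ref{G0}), $G_{n,l}\ge\binom nl m^l>0$ for $l\le n$.

Positivity also controls the convergence. A single term of a nonnegative series is at most its sum. Evaluating the generating function in Eq.~(\ref{coef}) at $z_c$ therefore gives
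\begin{equation}
0<A_n\le\frac{b_c^{\,n}}{1-cz_c}.
\end{equation}
So $\sum A_nu^n$ converges for $u<1/b_c$, and by analyticity it equals $J$ there. We integrate term by term, using the decreasing sequence
\begin{equation}
I_n=2\int_0^{\pi/2}\sin^n\vartheta\,d\vartheta=\frac{\sqrt\pi\,\Gamma(\frac{n+1}2)}{\Gamma(\frac n2+1)}.
\end{equation}
The resulting series has positive terms and its sum is unbounded as $b\to b_c$, so it diverges for $b\le b_c$. Hence we have shown the following.

\medskip\noindent\textbf{Result 1.} \emph{In vacuum, $\alpha=\sum_{n\ge1}I_nA_nb^{-n}$, where $A_n$ is the polynomial in $\gamma$ with positive coefficients given by Eqs.~(\ref{coef}) and (\ref{gegen}). The series converges if and only if $b>b_c$, and then}
\begin{equation}
0<\alpha-\sum_{n=1}^N\frac{I_nA_n}{b^n}\le\frac{I_{N+1}}{1-cz_c}\,\frac{(b_c/b)^{N+1}}{1-b_c/b}.
\end{equation}

The first terms are
\begin{equation}
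\alpha=\frac{2(1+\gamma)m}{b}+\frac{3\pi\left[(2+2\gamma+\gamma^2)m^2-q^2\right]}{4b^2}
+\frac{2m\left[(20+24\gamma+15\gamma^2+5\gamma^3)m^2-(15+9\gamma)q^2\right]}{3b^3}+\cdots.
\end{equation}
They contain the two terms found in Ref.~\cite{OS} and agree with the second-order result of Ref.~\cite{CZJ}. For $\gamma=1$ they reproduce the Reissner-Nordstr\"om series \cite{LLJ}.

\section{Exact deflection angle of photons in a plasma medium}

In this section we fill the spacetime with a cold homogeneous plasma. Let
\begin{equation}
\mu=\omega_e/\omega_\infty\in[0,1),\qquad v=\sqrt{1-\mu^2},
\end{equation}
where $\omega_e$ is the plasma frequency and $\omega_\infty$ is the photon frequency at infinity. Vacuum is the case $\mu=0$. The optical metric is multiplied by the squared refractive index $1-\mu^2w^2$ \cite{CG}. We divide it by the constant $v^2$, so that Clairaut's constant is still the geometric impact parameter. Equation (\ref{optical}) then holds with
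\begin{equation}
S=\frac{y^2-e^2}{v}\sqrt{W^2-\mu^2},\qquad
G^2=G_0^2+\frac{\mu^2}{v^2}\left[G_0^2-(1-e^2z^2)^2\right].\label{Splasma}
\end{equation}

Since $m\ge2e$, the coefficients of $G_0$ are at least those of $(1+ez)^2$. Those of $G_0^2$ are then at least those of $(1-e^2z^2)^2$, which proves (a). For $|q|<m$, $G$ still has a pole at $1/y_+$. For $|q|=m$ we have $v^2G^2=(1+ez)^2[(1+ez)^2-\mu^2(1-ez)^2]$, which gives $\chi(1/e)=1$. This proves (b). So Eqs.~(\ref{bc})--(\ref{coef}) remain valid, with $b_c$ now depending on $\mu$.

For large $b$ they give
\begin{equation}
\alpha=\frac{2m}{b}\Big(\gamma+\frac1{v^2}\Big)+\frac{\pi}{4b^2}\left[3\gamma^2m^2-q^2+\frac{6(1+\gamma)m^2-2q^2}{v^2}\right]+O(b^{-3}),\label{weakplasma}
\end{equation}
in agreement with the general formula of Ref.~\cite{LLJ}. The plasma terms of Ref.~\cite{OS} exceed the corresponding terms here by $\mu^2$ times their vacuum angle, as happens if the refractive index is omitted from the area element.

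The coefficients are no longer all positive. For example, $A_3$ contains the term $-m^3/(2v^6)$. We therefore work directly with Eq.~(\ref{alpha}). Define
\begin{equation}
s_j(y)=(-1)^jS^{(j)}(y),\qquad j\ge2.
\end{equation}
Differentiating $S(y)=h\,(y-c)$ at fixed $h$ gives $\partial_cy=-J$. With Eq.~(\ref{J}) we obtain
\begin{equation}
\partial_cJ=\frac{J^3s_2}{h},\qquad \partial_cs_j=J\,s_{j+1}.\label{flow}
\end{equation}
By induction, $\partial_c^kJ$ is a polynomial with nonnegative coefficients in $J$, $1/h$ and $s_2,\dots,s_{k+1}$. It contains the term $(2k-1)!!\,J^{2k+1}(s_2/h)^k$. Consequently,
\begin{equation}
s_2>0,\quad s_3,\dots,s_{k+1}\ge0\ \text{ on } y>y_+\qquad\Longrightarrow\qquad\frac{\partial^k\alpha}{\partial\gamma^k}>0.\label{criterion}
\end{equation}
The same sign pattern is known from the inversion of Laplace exponents of L\'evy processes with no positive jumps \cite{Bertoin}.

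It remains to find the signs of the $s_j$, which we do with a dispersion relation. Continue $\sqrt{W^2-\mu^2}$ to complex $y$ as the product of principal roots $\sqrt{W-\mu}\sqrt{W+\mu}$. This product is analytic for $W\notin[-\mu,\mu]$ and behaves like $W$ for large $W$.

By Eq.~(\ref{W}), ${\rm Im}\,W<0$ whenever ${\rm Im}\,y>0$. So the only singularities of $S$ in the finite plane are simple poles at $y_\pm$ and the real cut
\begin{equation}
E=\{s\in\mathbb R:\ |W(s)|\le\mu\}.
\end{equation}
The set $E$ is compact because $W(\infty)=1>\mu$, and it lies to the left of $y_+$. On its upper side the root equals $-i\sqrt{\mu^2-W^2}$. The residues of $vS$ at $y_\pm$ are $y_\pm(y_\pm^2-e^2)=\pm\delta y_\pm^2$, which vanish if $|q|=m$. Cauchy's theorem gives
\begin{equation}
vS=vy^2+L(y)+\frac{\delta y_+^2}{y-y_+}-\frac{\delta y_-^2}{y-y_-}+\int\frac{(s^2-e^2)\,\nu(s)}{y-s}\,ds.
\end{equation}
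Here $L$ is a polynomial of degree at most one, $\nu=\pi^{-1}\sqrt{\mu^2-W^2}$ on $E$, and $\nu=0$ elsewhere. Thus, for $j\ge2$ and $y>y_+$,
\begin{equation}
\frac{v\,s_j}{j!}=v\,\delta_{j2}+P_j+\int\frac{(s^2-e^2)\,\nu(s)}{(y-s)^{j+1}}\,ds,\label{sj}
\end{equation}
where $\delta_{j2}$ is the Kronecker symbol. The pole contribution satisfies
\begin{equation}
P_j=\delta\left[\frac{y_+^2}{(y-y_+)^{j+1}}-\frac{y_-^2}{(y-y_-)^{j+1}}\right]\ge\frac{\delta\,(y_+^2-y_-^2)}{(y-y_-)^{j+1}}\ge\frac{m\delta^2}{y^{j+1}}.\label{Pj}
\end{equation}

The integrand in Eq.~(\ref{sj}) is negative only for $|s|<e$, so there is nothing more to prove if $q=0$. For $q\ne0$ we use the symmetry $W(e^2/s)=-W(s)$, which implies $\nu(e^2/s)=\nu(s)$. The substitution $s\to e^2/s$ in the region $|s|<e$ turns the integral into
\begin{equation}
\int_{|s|>e}(s^2-e^2)\,\nu(s)\left[\frac1{(y-s)^{j+1}}-\frac{(e/s)^4}{(y-e^2/s)^{j+1}}\right]ds.
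\end{equation}
For $s>e$ on the cut, the bracket is positive for all $j$, because $e^2/s<s<y$. For $s=-\lambda e$ with $\lambda>1$, the inequality $y\ge e$ gives
\begin{equation}
\left(\frac{y+\lambda e}{y+e/\lambda}\right)^{j+1}\le\lambda^{j+1}.
\end{equation}
So the bracket is nonnegative whenever $j+1\le4$. Hence, for all $|q|\le m$ and all $\mu$,
\begin{equation}
s_2\ge2,\qquad s_3\ge0.\label{s23}
\end{equation}

For general $j$, we have just seen that the half-line $s>0$ contributes a nonnegative amount to Eq.~(\ref{sj}). The region $s<-e$ has a nonnegative integrand. Since $\nu\le\mu/\pi$, the remaining interval $-e<s<0$ contributes at least
\begin{equation}
-\frac{\mu}{\pi y^{j+1}}\int_{-e}^0(e^2-s^2)\,ds=-\frac{\mu|q|^3}{12\pi\,y^{j+1}}.
\end{equation}
Comparing with Eq.~(\ref{Pj}), we see that every $s_j$ is nonnegative provided
\begin{equation}
\mu|q|^3\le12\pi\,m\,(m^2-q^2).\label{cond}
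\end{equation}

Finally, Eqs.~(\ref{alpha}), (\ref{flow}) and (\ref{s23}), together with $J>1$, give
\begin{equation}
\frac{\partial\alpha}{\partial\gamma}=\frac mb\int_0^{\pi/2}J^3s_2\sin\vartheta\,d\vartheta>\frac{2m}{b}.
\end{equation}
Combining this with Eq.~(\ref{criterion}), we arrive at our main result.

\medskip\noindent\textbf{Result 2.} \emph{Let $m>0$, $|q|\le m$, $\gamma>0$ and $0\le\omega_e/\omega_\infty<1$. For every $b>b_c$,}
\begin{equation}
\frac{\partial\alpha}{\partial\gamma}>\frac{2m}{b},\qquad\frac{\partial^2\alpha}{\partial\gamma^2}>0,\qquad\frac{\partial\alpha}{\partial b}<0.
\end{equation}
\emph{If Eq.~(\ref{cond}) holds, then $\partial^k\alpha/\partial\gamma^k>0$ for all $k\ge1$. This condition is always met in vacuum, and it is met at every frequency if $|q|\le0.98m$.}
\medskip

By Eq.~(\ref{bc}), a ray scattered for $\gamma_2$ is also scattered for every $\gamma_1<\gamma_2$. Thus
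\begin{equation}
\alpha(\gamma_2)-\alpha(\gamma_1)>\frac{2m(\gamma_2-\gamma_1)}{b}.
\end{equation}
Moreover, each positive bending angle occurs at exactly one impact parameter, which increases with $\gamma$.

The constant $2$ is optimal by Eq.~(\ref{weakplasma}). To see that the bound $|q|\le m$ cannot be raised, take $\mu=0$ and $m<|q|<3m/\sqrt8$. At $\gamma=1$ the metric is a Reissner-Nordstr\"om naked singularity. Its function $h$ rises from zero to a nondegenerate maximum, falls to a nondegenerate minimum $b_c$, and then rises to infinity. These extrema and the rising inner slope persist for $\gamma$ near $1$, and Eq.~(\ref{bc}) still applies.

Fix $\gamma_0$ near $1$ and set $b=b_c(\gamma_0)$. For $\gamma$ slightly above $\gamma_0$ we have $b<b_c(\gamma)$. The ray then passes the minimum and is reflected at a simple turning point $\rho_0$ on the inner slope. Its deflection
\begin{equation}
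\alpha=2\int_{\rho_0}^\infty\frac{b\,d\rho}{\rho\sqrt{h^2-b^2}}-\pi
\end{equation}
is finite. As $\gamma$ decreases to $\gamma_0$, the radicand develops a double zero inside the range of integration, and $\alpha\to+\infty$ by Fatou's lemma. So $\alpha$ is not increasing in $\gamma$ for these charges.

\section{Rotating generalized ECKS solution}

The rotating metric of Ref.~\cite{OS} contains $\sqrt{r^2-2\gamma mr+q^2}$ when $\gamma\ne1$. For nonzero spin $a$, this root is imaginary at the zeros of $\Delta=r^2-2\gamma mr+q^2+a^2$ that were taken there as horizons. We use a different extension, which keeps the shift structure of Sec.~II.

Assume $a^2+q^2<m^2$. From now on define $r(y)$, $w(y)$, $y_\pm$ and $y_*$ as in Sec.~II, but with $q^2$ replaced by $q^2+a^2$, so that $e^2=(q^2+a^2)/4$. On $y>y_*$ consider the metric of Carter form \cite{Carter}
\begin{equation}
ds^2=-\frac{r^2w^2}{\Sigma}\left(dt-a\sin^2\theta\,d\phi\right)^2+\Sigma\left[\frac{dy^2}{(y-c)^2}+d\theta^2\right]
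+\frac{\sin^2\theta}{\Sigma}\left[(r^2+a^2)d\phi-a\,dt\right]^2,\label{rot}
\end{equation}
where $\Sigma=r^2+a^2\cos^2\theta$. It is asymptotically flat and smooth on this domain, including the throat present for $\gamma>1$. It reduces to Eq.~(\ref{shift}) for $a=0$.

Since $dy^2/(y-c)^2=dr^2/\Delta$, and $r^2w^2=\Delta$ for $\gamma=1$, it also contains the Kerr-Newman metric. Different radial functions in the temporal and radial parts were used earlier for Kerr-like wormholes \cite{Bueno}.

Next, we supply the torsion. The variation of the Lagrangian in Eq.~(\ref{action}) is proportional to
\begin{equation}
(1+\mathcal T)\,\delta(\sqrt{-g}\,\tilde R)+\sqrt{-g}\,\tilde R\,\delta\mathcal T.
\end{equation}
Any configuration with $\tilde R=0$ and $\mathcal T=-1$ therefore solves all vacuum equations. The static solution lies on this branch, and Chen et al.\ noticed that the static equations are underdetermined on it \cite{CZJ}.

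Take the orthonormal coframe $\Theta^0,\dots,\Theta^3$ displayed by Eq.~(\ref{rot}), with $\Theta^0$ timelike and $\Theta^1\propto dy$. Let the only independent nonzero torsion components be
\begin{equation}
Q_{i23}=U_i+2V_i,\qquad Q_{23i}=Q_{3i2}=U_i-V_i,\qquad i=0,1.
\end{equation}
Each component has three distinct indices, so the torsion is trace-free. It involves $\Theta^2$ and $\Theta^3$ only through $\Theta^2\wedge\Theta^3$, so it is smooth on the axis.

With $\mathcal U=U_1^2-U_0^2$ and $\mathcal V=V_1^2-V_0^2$, contraction gives $\mathcal Q_1=6\mathcal U+12\mathcal V$ and $\mathcal Q_2=-6\mathcal U+6\mathcal V$. By Eq.~(\ref{scalars}), the two conditions become
\begin{equation}
-\tfrac32\,\mathcal U+6\mathcal V=-R,\qquad 6(\beta_1-\beta_2)\,\mathcal U+6(2\beta_1+\beta_2)\mathcal V=-1.
\end{equation}
This linear system has determinant $27(\beta_2-2\beta_1)$. If that is nonzero, it has a smooth solution $(\mathcal U,\mathcal V)$. We realize it by
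\begin{equation}
U_1=\tfrac12(\mathcal U/\kappa+\kappa),\qquad U_0=\tfrac12(\mathcal U/\kappa-\kappa),
\end{equation}
with any constant $\kappa\neq0$, and likewise for $V_i$.

Hence the metric (\ref{rot}) with this torsion is an exact vacuum solution whenever $\beta_2\ne2\beta_1$. This includes the model of Ref.~\cite{SZ}, in which only $\beta_1$ is nonzero. As in the static solution, $\mathcal T=-1$ everywhere, so the torsion does not decay.

The argument used no special property of $R$, and it applies to any metric with an orthonormal frame. The field equations therefore do not single out Eq.~(\ref{rot}). We choose it for its two limits, its regular throat and its separability.

\section{Shadow cast of the rotating generalized ECKS solution}

For a photon in vacuum with unit energy and angular momentum $\xi$, the Hamilton-Jacobi equation of the metric (\ref{rot}) separates:
\begin{equation}
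p_\theta^2+\Big(\frac{\xi}{\sin\theta}-a\sin\theta\Big)^2=K,\qquad
(y-c)^2p_y^2=\frac{(r^2+a^2-a\xi)^2}{r^2w^2}-K.\label{HJ}
\end{equation}
A distant observer at inclination $\theta_0$ uses the celestial coordinates $X=-\xi/\sin\theta_0$ and $Y=p_\theta(\theta_0)$ \cite{shadow}, with the usual limit on the axis. We introduce polar coordinates by
\begin{equation}
X+a\sin\theta_0=\ell\cos\psi,\qquad Y=\ell\sin\psi.
\end{equation}
Then $K=\ell^2$ and $a^2-a\xi=a^2\cos^2\theta_0+a\ell\sin\theta_0\cos\psi$.

We define the shadow as the closure of the set of directions whose rays, traced backwards, approach the inner boundary $y=y_*$. This happens exactly when the radial potential in Eq.~(\ref{HJ}) is positive for all $y>y_*$. Since $r^2+a^2-a\xi$ is positive at infinity and cannot then change sign, the condition reads
\begin{equation}
\ell\,(rw-a\sin\theta_0\cos\psi)<r^2+a^2\cos^2\theta_0\qquad\text{for all }y>y_*.\label{capture}
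\end{equation}
For fixed $y$ this defines a convex subset of the $(X,Y)$ plane, because $rw>0$. The shadow is therefore convex. It is the region $\ell\le R_s(\psi)$, where
\begin{equation}
\frac1{R_s(\psi)}=\sup_{y>y_*}\frac{rw-a\sin\theta_0\cos\psi}{r^2+a^2\cos^2\theta_0}.\label{edge}
\end{equation}

The ratio in Eq.~(\ref{edge}) is positive for large $y$ and tends to zero at infinity. If $c<y_+$, it extends continuously to $y=y_+$, because $y_+>e$. If $c\ge y_+$, it tends to zero as $y\to c$, because $r\to\infty$ there. So the supremum is positive and is attained at a point with $y\ge y_+$ and $y>c$.

Now let $\gamma_1<\gamma_2$, and let $y_2$ be a maximizer for $\gamma_2$. By Eq.~(\ref{shift}), $r(y_2;\gamma_1)<r(y_2;\gamma_2)$. Since $r(y;\gamma_1)\to\infty$, there is a point $y_1>y_2$ with
\begin{equation}
r(y_1;\gamma_1)=r(y_2;\gamma_2).
\end{equation}
The function $w$ is strictly increasing and independent of $\gamma$, so $w(y_1)>w(y_2)$. The ratio for $\gamma_1$ at $y_1$ thus exceeds the supremum for $\gamma_2$. Hence we have the following.

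\medskip\noindent\textbf{Result 3.} \emph{For $a^2+q^2<m^2$, $\gamma>0$ and any inclination, the shadow of the metric (\ref{rot}) is convex and its edge is given by Eq.~(\ref{edge}). In every direction $\psi$, the radius $R_s(\psi)$ is strictly increasing in $\gamma$. In particular, when $m$, $q$, $a$ and $\theta_0$ are known, one point of the edge determines $\gamma$.}
\medskip

For $a=0$ we recover $R_s=b_c$. If also $q=0$, then
\begin{equation}
y_c=m+c+\sqrt{m^2-mc+c^2},\qquad b_c=\frac{y_c^3}{(y_c-m)(y_c-c)},
\end{equation}
a case already solved in closed form in Ref.~\cite{SK2}. Equation (\ref{bc}) gives $d\ln b_c/d\gamma=2-\sqrt3$ at $\gamma=1$. The shadow formulas of Ref.~\cite{OS} are those of a Kerr-Newman metric of mass $\gamma m$, for which this derivative is $1$. In the static uncharged limit they therefore overestimate the sensitivity to $\gamma$ by the factor $2+\sqrt3$.

\section{Conclusions}

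We have studied lensing in the generalized ECKS spacetime without the weak-field approximation. In a suitable radial coordinate, $\gamma$ only shifts the origin, and the $\gamma$-derivatives of the deflection angle are controlled by one function $S(y)$ that does not depend on $\gamma$. A dispersion relation for $S$ shows that, for $|q|\le m$, the exact angle is increasing and convex in $\gamma$, with slope greater than $2m/b$. This holds for every scattered ray, in vacuum and in any homogeneous plasma, and the charge bound is sharp. In vacuum the weak-field series is explicit to all orders and converges up to the shadow edge.

We have also given a rotating vacuum solution whose shadows are convex and strictly nested in $\gamma$. The torsion construction shows that, for generic couplings, the action admits essentially any metric on the branch $\mathcal T=-1$. A lensing measurement of $\gamma$ therefore tests this family of metrics, and cannot by itself confirm or exclude the action.

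Two questions remain open. We have not decided whether the derivatives of third and higher order stay positive in the narrow near-extremal range where Eq.~(\ref{cond}) fails. For nonzero spin, we have proved monotonicity for the shadow but not for the deflection angle.

\end{document}
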